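\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\di}{\mathrm{d}}

\title[Toric lcK surfaces]{An elementary classification of toric locally conformally K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 32J15, 32M05}
\keywords{locally conformally K\"ahler structure, Hopf surface, torus action, twisted Hamiltonian}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Madani, Moroianu and Pilca that a compact complex surface carries a toric strict locally conformally K\"ahler metric exactly when it is a diagonal Hopf surface. We obtain the universal covering of the surface directly, by extending an orbit map from $(\mC^*)^2$ to $\mC^2\setminus\{0\}$, and use no classification theorem. Along the way we recover the fact that compact toric strict locally conformally K\"ahler manifolds of any dimension have Kodaira dimension $-\infty$.
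\end{abstract}
\maketitle

\section{Introduction}

A Hermitian metric is \emph{locally conformally K\"ahler (lcK)} if it becomes K\"ahler after a rescaling near each point, and it is \emph{strict} if no global rescaling achieves this. The basic compact examples are the Hopf manifolds $S^1\times S^{2n-1}$. They are also \emph{toric} in the sense of M.~Pilca \cite{p}: a torus of half the real dimension acts on them effectively, holomorphically and in a twisted Hamiltonian way.

F.~Madani, A.~Moroianu and M.~Pilca \cite[Theorem~7.3]{mmp} identified the compact toric strict lcK surfaces as the diagonal Hopf surfaces. They compute the Kodaira dimension and then go through Kodaira's classification. This requires results on the holomorphic vector fields of Inoue surfaces and of class VII surfaces with $b_2>0$, followed by a case study of Hopf surfaces and their blow-ups. The proof of L.~Ornea and M.~Verbitsky \cite[Proposition~35.29]{ov} also rules out other classes of surfaces before turning to Hopf surfaces. One could instead start from N.~Istrati's theorem \cite{i1} that compact toric strict lcK manifolds admit toric Vaisman metrics, together with E.~Lerman's classification of toric contact manifolds \cite{l} (see \cite{bgp,i2}), or from the classifications of almost homogeneous surfaces \cite{po} or of maximal torus actions \cite{ish}.

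The proof given here needs none of these results. Its key point is that one of the twisted Hamiltonians has no zero, because a periodic function cannot cross zero only upwards. If we divide a second Hamiltonian by this one, the minimum and the maximum of the quotient single out two circles in the torus. These turn out to be the rotations of the two coordinates of $\mC^2\setminus\{0\}$.

Several ingredients come from earlier work. The isotropy of the orbits and the anticanonical section $\sigma$ below are from \cite{mmp}. The idea of producing an additional periodic vector field from the open orbit of the complexified torus is Istrati's \cite{i1}. A nowhere vanishing Hamiltonian amounts, up to a conformal change, to the \emph{Lee type} condition of F.~Belgun, O.~Goertsches and D.~Petrecca \cite{bgp}, and our two extreme values are the ends of their moment interval. Its existence was already known as a consequence of Istrati's theorem, see \cite[Section~5]{i2}. Extending orbit maps through linearizing charts is a standard device of toric geometry, \emph{cf.} \cite{ik}, and the metrics on Hopf surfaces are those of P.~Gauduchon and L.~Ornea \cite{go}. What we add is the direct proof of Proposition~\ref{key} and the short passage from it to the covering map.

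Section~\ref{prelim} fixes the notation and lists the three standard facts that we quote. In Section~\ref{action} we study the torus action in arbitrary dimension, and in Section~\ref{surfaces} we prove the classification (Theorem~\ref{main}).

\section{Preliminaries on toric lcK manifolds}\label{prelim}

Let $(M,J)$ be a compact connected complex manifold of complex dimension $n\ge2$. A Hermitian metric $g$, with fundamental form $\Omega:=g(J\cdot,\cdot)$, is \emph{strict lcK} if $\di\Omega=\theta\wedge\Omega$ for a closed, non-exact $1$-form $\theta$. It is \emph{Vaisman} if moreover $\theta$ is parallel.

\begin{definition}
The structure is \emph{toric} if an $n$-dimensional compact torus $T$ acts effectively and holomorphically on $M$, and each fundamental vector field $\xi$ has a \emph{twisted Hamiltonian}, that is, a smooth real function $h_\xi$ with
\begin{equation}\label{ham}
\xi\lrcorner\Omega=\di h_\xi-h_\xi\theta.
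\end{equation}
\end{definition}

We identify the Lie algebra $\ft$ of $T$ with the space of fundamental vector fields. The following facts will be used without proof.

\begin{enumerate}
\item[(A)] An effective action of a compact torus on a connected manifold has a free orbit. This is the principal orbit theorem for tori, see \cite[Section~2.8]{dk}.
\item[(B)] The complement $U$ of a proper analytic subset of $M$ is connected and dense, and $\pi_1(U)\to\pi_1(M)$ is onto. This is general position, the subset having real codimension at least $2$.
\item[(C)] A compact group of biholomorphisms fixing a point acts linearly in suitable holomorphic coordinates centred at that point. This is the Cartan--Bochner lemma \cite{bo}, obtained by averaging a chart.
\end{enumerate}

\begin{lemma}\label{iso}
Let $M$ be a compact toric strict lcK manifold. After a conformal change of the metric, $\theta(\xi)=0$ and $\Omega(\xi,\xi')=0$ for all $\xi,\xi'\in\ft$.
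\end{lemma}

\begin{proof}
By \eqref{ham} and Cartan's formula, $\cL_\xi\Omega=\theta(\xi)\Omega$. Hence $T$ acts conformally, and the average of $g$ over $T$ is conformal to $g$. Since \eqref{ham} remains true when $(\Omega,\theta,h_\xi)$ is replaced by $(e^\varphi\Omega,\theta+\di\varphi,e^\varphi h_\xi)$, we may assume that $g$ is $T$-invariant. Then $\theta(\xi)=0$, so the closed form $\theta$ is $T$-invariant too. Averaging \eqref{ham}, we may take $h_\xi$ invariant, and then $\Omega(\xi,\xi')=\di h_\xi(\xi')-h_\xi\theta(\xi')=0$.
\end{proof}

\section{The complexified torus action}\label{action}

In this section $M$ is a compact toric strict lcK manifold of complex dimension $n\geq 2$, with the metric chosen as in Lemma~\ref{iso}. The vector fields $\xi+J\xi'$, for $\xi,\xi'\in\ft$, are holomorphic and complete, and they commute. Their time-one flows define a holomorphic action on $M$ of the vector group $A:=\ft\oplus i\ft\cong\mC^n$, which preserves every $\xi\in\ft$. For a basis $\xi_1,\dots,\xi_n$ of $\ft$, consider the holomorphic section
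$$\sigma:=(\xi_1-iJ\xi_1)\wedge\dots\wedge(\xi_n-iJ\xi_n)$$
of the anticanonical bundle, and let $U:=\{\sigma\neq0\}$. No non-zero element of $\ft$ vanishes at a point of $U$.

\begin{lemma}\label{orbit}
The set $U$ is a dense open orbit of $A$, and $\pi_1(U)\to\pi_1(M)$ is onto. The stabilizer $\Lambda\subset A$ of a point of $U$ is discrete and acts trivially on $M$.
\end{lemma}

\begin{proof}
By (A), the $\xi_j$ are linearly independent over $\mR$ at some point. As $g(J\xi_j,\xi_k)=0$, they are independent over $\mC$ there. Thus $\sigma\not\equiv0$, and (B) applies to $U$. Now $U$ is $A$-invariant, and the orbit map $A\to U$ of each of its points is a local biholomorphism. Hence $\Lambda$ is discrete and the orbits in $U$ are open, so the connected set $U$ is a single orbit. Since $A$ is abelian, $\Lambda$ fixes every point of $U$, and by density every point of $M$.
\end{proof}

We fix a point $x_0\in U$ from now on.

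\begin{proposition}\label{key}
There exist $X,Y\in\ft$ such that $X+iY\in\Lambda$ and neither $Y$ nor $h_Y$ has a zero on $M$.
\end{proposition}

\begin{proof}
Since $U\cong A/\Lambda$ and $\pi_1(U)\to\pi_1(M)$ is onto, every loop in $M$ based at $x_0$ is homotopic to a loop $t\mapsto(t\lambda)\cdot x_0$, $0\le t\le1$, with $\lambda\in\Lambda$. As $\theta$ is not exact, we can choose $\lambda=X+iY\in\Lambda$ so that $\theta$ has non-zero integral over this loop. For every $x\in M$, the integral curve $c_x(t):=(t\lambda)\cdot x$ of $X+JY$ is $1$-periodic, because $\Lambda$ acts trivially. These loops are all freely homotopic, so $\int_0^1\theta(\dot c_x)\,\di t\neq0$ for every $x$.

If $Y$ vanished at $x$, it would vanish along $c_x$, and we would get $\theta(\dot c_x)=\theta(X)=0$. Hence $Y$ has no zero.

By \eqref{ham} and Lemma~\ref{iso}, the periodic function $r:=h_Y\circ c_x$ satisfies
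$$r'-r\,\theta(\dot c_x)=\Omega(Y,X+JY)=|Y|^2>0.$$
So $r'>0$ wherever $r=0$. A function on $\mR$ with this property has at most one zero, and if it is periodic it has none. In particular $h_Y(x)=r(0)\neq0$.
\end{proof}

\begin{lemma}\label{zeros}
There exist linearly independent $V_1,V_2\in\ft$ and points $p_1,p_2\in M$ such that $V_j$ vanishes at $p_j$ and
\begin{equation}\label{Y}
Y=y_1V_1+y_2V_2\qquad\text{with } y_1,y_2\in\mR\setminus\{0\}.
\end{equation}
In particular, $V_1$ and $V_2$ have no common zero.
\end{lemma}

\begin{proof}
Choose $V\in\ft\setminus\mR Y$. By \eqref{ham}, the smooth function $f:=h_V/h_Y$ satisfies
$$h_Y\,\di f=(V-fY)\lrcorner\Omega.$$
It is not constant, since $V\notin\mR Y$. Let $m_1<m_2$ be its minimum and maximum, attained at $p_1$ and $p_2$. Then $V_j:=V-m_jY$ vanishes at $p_j$. These two fields are independent, and $V_1-V_2=(m_2-m_1)Y$.
\end{proof}

We can already deduce \cite[Theorem~6.1]{mmp}, although it will not be needed below.

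\begin{corollary}
Every compact toric strict lcK manifold has Kodaira dimension $-\infty$.
\end{corollary}

\begin{proof}
Let $s$ be a holomorphic section of $K_M^{\otimes k}$, with $k\ge1$. The holomorphic function $s(\sigma^{\otimes k})$ is constant and vanishes at $p_1$. So $s=0$ on $U$, and hence on $M$.
\end{proof}

\section{Classification of toric lcK surfaces}\label{surfaces}

The group $G:=(\mC^*)^2$ acts on $W:=\mC^2\setminus\{0\}$ by diagonal matrices. We also view $G$ as the complement of the two axes in $W$. An element $\gamma=(\alpha,\beta)\in G$ is a \emph{contraction} if $|\alpha|,|\beta|<1$, and in this case $W/\langle\gamma\rangle$ is a compact complex surface.

\begin{definition}\label{hopf}
A \emph{diagonal Hopf surface} is a quotient $W/\Gamma$, where $\Gamma\subset G$ acts freely on $W$ and has a subgroup of finite index generated by a contraction. It is \emph{primary} if $\Gamma$ itself is generated by a contraction or, equivalently, if $\Gamma\cong\pi_1(W/\Gamma)$ is torsion-free.
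\end{definition}

\begin{theorem}\label{main}
A compact complex surface admits a toric strict lcK structure if and only if it is biholomorphic to a diagonal Hopf surface.
\end{theorem}

\begin{remark}
Only the primary diagonal surfaces are written out in \cite[Definition~7.1]{mmp}, but the others cannot be left out of the theorem. For instance, $|z|^{-2}$ times the Euclidean metric descends to a toric strict lcK metric on $W/\langle\frac12\mathrm{id},-\mathrm{id}\rangle\cong S^1\times\mR P^3$. Accordingly, the conclusion of \cite[Proposition~35.29]{ov} allows finite quotients. Theorem~\ref{main} says exactly which quotients occur, and it yields a primary surface whenever the fundamental group is torsion-free.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{1) Toric strict lcK surfaces are diagonal Hopf surfaces.}
We keep the notation of Section~\ref{action}, with $n=2$, so that $V_1,V_2$ is a basis of $\ft$.

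The stabilizer of $p_j$ in $T$ is a closed subgroup whose Lie algebra contains $V_j$ but not $Y$. Hence $V_j$ generates a circle in $T$, and we rescale $V_j$ so that its minimal period is $2\pi$. This circle fixes $p_j$ and the non-zero vector $Y_{p_j}$. By (C), there are holomorphic coordinates $(u,v)$ centred at $p_j$, ranging over a bidisc, in which the flow of $V_j$ is $(u,v)\mapsto(e^{ikt}u,v)$ for some $k\in\mZ$. The action is effective, and a biholomorphism of $M$ which is the identity on an open set is the identity, so $k=\pm1$. Changing the sign of $V_j$ if necessary, we get $k=1$. These normalizations preserve the conclusions of Lemma~\ref{zeros}.

As $2\pi V_1,2\pi V_2\in\Lambda$, the action of $A$ factors through the surjection
$$A\longrightarrow G,\qquad \zeta_1V_1+\zeta_2V_2\longmapsto(e^{i\zeta_1},e^{i\zeta_2}).$$
In the chart at $p_1$, the resulting action of $G$ satisfies
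\begin{equation}\label{chart}
(s,1)\cdot(u,v)=(su,v)\qquad\text{for } 0<|s|\le1,
\end{equation}
and $(1,s)$ acts by the same formula in the chart at $p_2$. Let $\Gamma\subset G$ be the image of $\Lambda$. It is the stabilizer of $x_0$, and it acts trivially on $M$.

\medskip\noindent\textbf{Claim 1.} \emph{The map $\Phi\colon G\to U$, $z\mapsto z\cdot x_0$, extends to a $G$-equivariant local biholomorphism $\Phi\colon W\to M$.}

\smallskip
On $G$ itself, $\Phi$ is a local biholomorphism by Lemma~\ref{orbit}. By symmetry, it is enough to treat the axis $\{z_1=0\}$. Since $U$ is dense, it contains a point $x=(u_0,v_0)$ of the chart at $p_1$. The zero set of $V_1$ in this chart is $\{u=0\}$, so $u_0\ne0$. Write $x_0=a\cdot x$ with $a\in G$. By \eqref{chart},
$$a^{-1}\cdot\Phi(z_1,z_2)=(1,z_2)\cdot(z_1u_0,v_0)\qquad\text{for } 0<|z_1|<1,\ z_2\neq0.$$
The right-hand side is holomorphic across $z_1=0$. This gives the extension, which is equivariant by continuity.

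At $(0,1)$, the two partial derivatives of the right-hand side are non-zero complex multiples of $\partial/\partial u$ and of $V_2$, both taken at the point $(0,v_0)$. There $V_2\neq0$, because $V_1=0$. Moreover $V_2$ is tangent to the curve $\{u=0\}$, because it commutes with $V_1$. So $\di\Phi$ is invertible at $(0,1)$, and by equivariance along the whole axis. This proves Claim~1.

\smallskip
By equivariance, $\Phi$ is $\Gamma$-invariant and $V_j$ vanishes on the image of $\{z_j=0\}$. Since $V_1$ and $V_2$ have no zero in $U$ and no common zero in $M$, it follows that
\begin{equation}\label{axes}
\Phi^{-1}(x_0)=\Gamma\qquad\text{and}\qquad\Phi(0,1)\neq\Phi(1,0).
\end{equation}

\medskip\noindent\textbf{Claim 2.} \emph{The group $\Gamma$ contains a contraction.}

\smallskip
Let $\gamma=(\alpha,\beta)\in\Gamma$ be the image of $X+iY$. By \eqref{Y}, $|\alpha|=e^{-y_1}$ and $|\beta|=e^{-y_2}$ are both different from $1$. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we assume that $|\alpha|<1$. The $\Gamma$-invariance of $\Phi$ gives $\Phi(\alpha^m,1)=\Phi(1,\beta^{-m})$ for all $m\in\mZ$. If $|\beta|>1$, letting $m\to+\infty$ contradicts \eqref{axes}. So $|\beta|<1$, which proves Claim~2.

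\smallskip
Thus $\Phi$ induces a local biholomorphism $W/\langle\gamma\rangle\to M$ between compact connected surfaces, which is necessarily a finite covering. The group $\Gamma/\langle\gamma\rangle$ acts by deck transformations, and by \eqref{axes} it acts simply transitively on the fibre over $x_0$. The covering is therefore Galois with group $\Gamma/\langle\gamma\rangle$. In particular this group is finite, $\Gamma$ acts freely on $W$, and $M\cong W/\Gamma$.

\medskip\noindent\textbf{2) Diagonal Hopf surfaces are toric strict lcK.}
We use the construction of \cite{go}. Let $\Gamma$ be as in Definition~\ref{hopf}, and let $(\alpha,\beta)$ be a contraction generating a subgroup of finite index. Put $a_1:=-\log|\alpha|>0$ and $a_2:=-\log|\beta|>0$. By monotonicity and the implicit function theorem, the equation
$$e^{-2a_1\tau}|z_1|^2+e^{-2a_2\tau}|z_2|^2=1$$
defines a smooth function $\tau\colon W\to\mR$. It is invariant under $S^1\times S^1\subset G$, and
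\begin{equation}\label{shift}
\tau(e^{a_1\zeta}z_1,e^{a_2\zeta}z_2)=\tau(z_1,z_2)+\operatorname{Re}\zeta\qquad\text{for all }\zeta\in\mC.
\end{equation}
Each element of $\Gamma$ has a positive power in $\langle(\alpha,\beta)\rangle$. The moduli of its entries are thus $e^{a_1s}$ and $e^{a_2s}$ for some $s\in\mR$, so it changes $\tau$ by a constant. Hence the real forms
$$\theta:=-\di\tau,\qquad \eta:=i(\bar\partial\tau-\partial\tau),\qquad \Omega:=\di\eta-\theta\wedge\eta=2i(\partial\bar\partial\tau+\partial\tau\wedge\bar\partial\tau)$$
descend to $W/\Gamma$. They satisfy $\di\Omega=\theta\wedge\Omega$. By \eqref{shift}, $\theta$ has no zero, so it is not exact on the compact surface $W/\Gamma$.

To see that $\Omega$ is positive, let $E:=a_1z_1\frac{\partial}{\partial z_1}+a_2z_2\frac{\partial}{\partial z_2}$. By \eqref{shift}, $\partial\tau(E)=\frac12$, and since $E$ is holomorphic this implies $E\lrcorner\partial\bar\partial\tau=0$. So the splitting $T^{1,0}W=\mC E\oplus\ker\partial\tau$ is orthogonal for the Hermitian form associated with $\Omega$, and this form is positive on $\mC E$. On $\ker\partial\tau$ it is the Levi form of the boundary of a solid ellipsoid $\{\tau<c\}\cup\{0\}$, which is positive by strict convexity. Thus $\Omega$ defines a strict lcK metric $g$.

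Finally, a fundamental vector field $\xi$ of $S^1\times S^1$ satisfies $\theta(\xi)=0$ and $\cL_\xi\eta=0$. Hence $\xi\lrcorner\Omega=-\di(\eta(\xi))+\eta(\xi)\theta$, which is \eqref{ham} with $h_\xi=-\eta(\xi)$. The quotient of $S^1\times S^1$ by its finite intersection with $\Gamma$ is a $2$-torus acting effectively on $W/\Gamma$, so the structure is toric.
\end{proof}

The construction also gives back \cite[Corollary~7.5]{mmp}, which Istrati \cite{i1} has extended to all dimensions.

\begin{corollary}
Every compact toric strict lcK surface carries a toric Vaisman metric.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to check that the metric $g$ above is Vaisman. We have $E\lrcorner\Omega=i\bar\partial\tau$, so the real vector field $B:=E+\bar E$ satisfies $B\lrcorner\Omega=\eta$, that is, $g(B,\cdot)=-\theta$. The flow of $B$ is holomorphic and changes $\tau$ by constants, so $B$ is Killing. A closed $1$-form dual to a Killing field is parallel.
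\end{proof}

\end{document}
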